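# Transmission Against a Causal Jammer in Gaussian Channels: Capacity and Optimal Power Policies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A jammer that hears each symbol as it is sent can adapt its attack to the codeword. In this paper, we determine the capacity of the Gaussian channel with such a jammer, for every transmit power $P$, jamming power $N$ and noise variance $\sigma^2$. Previously, the capacity was characterized only for $\sigma=0$, as a limit of optimization problems of growing dimension. We show that the jammer imposes an energy causality constraint on the transmitter, with an explicit *harvest curve* given by the renewal function of the uniform distribution. The optimal power policy is directional water-filling under this curve. We first obtain the noiseless capacity in closed form. Next, we obtain the noisy capacity as a search over one scalar. As $N$ approaches the threshold $P/2$, the capacity vanishes only like $0.704/\log(1/(1-2N/P))$ nats at every noise level, whereas policies with a fixed number of constant pieces vanish polynomially.

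**Keywords:** Arbitrarily varying channel, causal adversary, jamming, energy causality, directional water-filling, renewal function.

## I. Introduction

This paper considers communication in the presence of a jammer that listens while it transmits. Such a jammer knows the code and all symbols sent so far. It can add noise until the receiver is left with many plausible messages, choose one of them, and then steer the signal halfway toward it. Energy that the transmitter spends early is no longer available to resist the second stage. The transmitter must therefore decide how to spread its energy over time, even though the channel is static.

The basic real-valued model for this question is the additive Gaussian channel with power constraints on both parties. If the jammer hears nothing, the capacity is $\frac12\log(1+P/(N+\sigma^2))$ for $P>N$ and zero otherwise [1]. If it knows the whole codeword in advance, the noiseless problem is a sphere packing problem and is unsolved [2]. The mutual information game against a jammer correlated with the current input is solved in [3].

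Causal jammers lie between these extremes. In [4], the two-stage *babble-and-push* attack is introduced for binary channels. In [5], it is shown to be optimal, using codes with fresh private randomness in each chunk. In [6], the approach is extended to a class of finite-alphabet channels, and in [7], binary channels with both random and adversarial noise are studied. The closest work to ours is [8], which treats the quadratically constrained channel without noise. There, the capacity is expressed as the limit superior of a sequence of max–min problems and is bounded analytically and numerically. It is also observed that two power levels can outperform one. To our knowledge, the value of this limit, the optimal power policy, and the capacity in the presence of noise have remained open.

A separate line of research concerns energy harvesting transmitters, which cannot spend energy before it arrives [9], [10]. In [10], Ozel, Tutuncuoglu, Yang, Ulukus and Yener solve the throughput problem by *directional water-filling*: energy flows only forward in time, and the water level rises only where the causality constraint is tight. We show that this idea also solves the jamming problem, although the transmitter here holds all of its energy from the start.

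In particular, we consider two related problems. We start with the noiseless channel. The babble-and-push constraints couple each time instant with the entire past. We reduce them to a fixed harvest curve by randomizing the time at which the jammer switches stages, and we obtain the capacity in closed form. Next, we consider the noisy channel, where directional water-filling under the same curve is optimal. We then prove the coding theorem behind both results. Its noiseless case is due to [8], and our proof follows the plan of [4], [5], [8]. The new step shows that channel noise does not help the push stage.

## II. System Model

The received signal is
$$y_t=x_t+s_t+z_t,\qquad t=1,\dots,n, \tag{1}$$
where the $z_t$ are independent $\mathcal N(0,\sigma^2)$ variables and $\sigma\ge0$. The message $M$ is uniform over $e^{nR}$ values. The encoder may use private randomness, and $\|x\|^2\le nP$. There is no feedback or shared randomness.

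The jammer knows the code and chooses $s_t$ from $x_1,\dots,x_t$ and its own randomness. It does not observe $z$, and $\|s\|^2\le nN$ must always hold. Here $P,N>0$. A rate is achievable if the average error probability, maximized over jammers, tends to zero. The capacity $C$ is the supremum of achievable rates. Logarithms are natural, and we ignore integer rounding of block lengths and message counts.

We rescale time to $[0,1]$. A *power profile* is a bounded measurable function $p\ge0$ with $\int_0^1p=P$. We write $S_p(\tau)=\int_0^\tau p$ and $\Delta=P/2-N$.

The jammer *babbles* by sending $-\alpha x_t$ plus independent Gaussian noise of variance $w$. Against power $q$, this costs $\alpha^2q+w$ per symbol and leaves the information
$$i(q;\alpha,w)=\frac12\log\Big(1+\frac{(1-\alpha)^2q}{w+\sigma^2}\Big). \tag{2}$$
Two attacks are built from this move.

The first attack makes no use of the channel noise. With $\alpha=e^{-2r}$ and $w=q\alpha(1-\alpha)$, the cost is $qe^{-2r}$, and $x+s$ carries information $r$. Holding the information to $R$ until time $\tau$ therefore costs
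$$d_p(\tau,R)=\inf\Big\{\int_0^\tau p\,e^{-2r}\,dt:\ r\ge0,\ \int_0^\tau r\,dt\le R\Big\}. \tag{3}$$
Pushing to the midpoint of two codewords then costs half of the remaining transmit energy. The total is
$$J_p(\tau,R)=d_p(\tau,R)+\tfrac12\big(P-S_p(\tau)\big).$$
Let $\mathcal F(R)$ be the set of profiles with $J_p(\tau,R)\ge N$ for all $\tau$, that is,
$$\tfrac12S_p(\tau)-d_p(\tau,R)\le\Delta,\qquad 0\le\tau\le1. \tag{4}$$
This is an energy causality constraint. The transmitter starts with $2\Delta$ units and earns two more for each unit that the jammer must spend. The set $\mathcal F(R)$ shrinks as $R$ grows.

The second attack babbles throughout and benefits from the noise. For $\sigma>0$, it leaves the information
$$I(p)=\inf\Big\{\int_0^1 i\big(p(t);\alpha(t),w(t)\big)\,dt:\ w\ge0,\ \int_0^1(\alpha^2p+w)\,dt\le N\Big\}. \tag{5}$$
Our optimization problem is
$$C^*=\sup\{R>0:\ \text{some } p\in\mathcal F(R)\text{ has } I(p)\ge R\}. \tag{6}$$
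The condition on $I$ is omitted when $\sigma=0$, and an empty supremum is zero.

**Theorem 1.** $C=C^*$.

We evaluate $C^*$ in Sections III and IV, and prove Theorem 1 in Section V. We will use the following elementary facts.

First, for $\tau\le\tau'$,
$$0\le d_p(\tau',R)-d_p(\tau,R)\le S_p(\tau')-S_p(\tau). \tag{7}$$

Second, let $g(a)=a$ for $a\le1$ and $g(a)=1+\log a$ for $a\ge1$. For $\theta>0$, the minimum of $qe^{-2r}+2\theta r$ over $r\ge0$ is $\theta g(q/\theta)$, attained at $r=\frac12\log^+(q/\theta)$. Hence
$$\tfrac12S_p(\tau)-d_p(\tau,R)\le\int_0^\tau\Big(\frac p2-\theta g\big(\tfrac p\theta\big)\Big)dt+2\theta R. \tag{8}$$

Third, (5) is a convex problem in $\beta=1-\alpha$ and $o=\beta^2q+w+\sigma^2$. The cost is linear in these variables, the constraint $w\ge0$ is convex, and $i=-\frac12\log(1-q\beta^2/o)$ is convex. Thus the value of (5) is convex in $N$. Moreover, on an interval where $p$ is constant, we may take $\alpha$ and $w$ constant. The same holds for $r$ in (3).

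Finally, let $f(q,b)$ be the least value of (2) at cost at most $b$. It is zero for $b\ge q$. For $b<q$, minimizing over $\alpha$ gives the formula of [3],
$$f(q,b)=\begin{cases}\frac12\log\frac{q}{b+\sigma^2},&(b+\sigma^2)^2\le qb,\\[2pt] \frac12\log\Big(1+\frac{(\sqrt q-\sqrt b)^2}{\sigma^2}\Big),&\text{otherwise.}\end{cases}$$
Since (2) is concave in $q$, using constant $\alpha$ and $w$ gives
$$I(p)\le f(P,N)\le\tfrac12\log^+(P/N). \tag{9}$$
The first inequality is an equality for constant $p$.

## III. Maximizing the Rate in a Noiseless Channel

In this section, we determine when $\mathcal F(R)$ is nonempty. This will also be the building block for the noisy channel.

Let $\rho=5.3567\ldots$ be the root in $(2,\infty)$ of $1+\log\rho=\rho/2$, and let $\gamma=\log\rho=1.6783\ldots$. Then
$$g(\rho)=\frac\rho2,\qquad \frac12-\frac1\rho=\frac\gamma\rho.$$

Let $F$ be the uniform distribution on $[0,1]$, and let $dU=\sum_{k\ge0}F^{*k}$ be its renewal measure, including the unit atom at zero [11]. Its distribution function is
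$$U(\zeta)=\sum_{k=0}^{\lfloor\zeta\rfloor}\frac{(k-\zeta)^k}{k!}\,e^{\zeta-k},\qquad \zeta\ge0.$$
The density of $U$ equals $e^\zeta$ on $(0,1)$. Beyond $1$, it equals its own average over the preceding unit interval, so it stays in $[1,e]$. Wald's identity gives $U(\zeta)=2\zeta+O(1)$.

Define $dW(a)=\rho^a\,dU(a)$ and $W(\zeta)=\int_{[0,\zeta]}dW$. The density bounds give
$$\rho^\zeta/\gamma\le W(\zeta)\le2\rho^\zeta. \tag{10}$$
Finally, let $\kappa(a)=\frac12-\min\{1,\rho^{a-1}\}$ for $a\ge0$, and $\kappa(a)=0$ for $a<0$.

**Lemma 1.** For every $\zeta\ge0$,
$$\int_{[0,\zeta]}(1-\zeta+a)^+\,dU(a)=1,\qquad \int_{[0,\zeta]}\kappa(\zeta-a)\,dW(a)=\frac\gamma\rho. \tag{11}$$

**Proof:** We have $dU-dU*F=\delta_0$. Evaluating both sides on $[0,\zeta]$ gives the first identity.

Multiplying the same relation by $\rho^a$ gives $dW-dW*\tilde F=\delta_0$, where $\tilde F$ has density $\rho^a$ on $[0,1]$. For $a\ge0$, direct integration shows that $\kappa(a)=\frac\gamma\rho\big(1-\tilde F([0,a])\big)$. Evaluating on $[0,\zeta]$ gives the second identity. ∎

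### A. The Harvest Curve

Fix $0<R\le\gamma/2$, and put
$$t_0=\frac{2R}{\gamma},\qquad t_\zeta=t_0U(\zeta).$$
Define $\xi(t)=0$ for $t\le t_0$, and $\xi(t_\zeta)=\zeta$. Then $\xi$ is continuous and nondecreasing, and it maps Lebesgue measure on $[0,t_\zeta]$ to $t_0\,dU$ on $[0,\zeta]$. The *harvest rate* and the *harvest curve* are
$$h_R(t)=\frac{\rho\Delta}{2R}\,\rho^{\xi(t)},\qquad H_R(T)=\int_0^Th_R\,dt .$$
In particular,
$$H_R(t_\zeta)=\frac{\rho\Delta}{\gamma}\,W(\zeta). \tag{12}$$

For each $\zeta$, consider the attack that stops babbling at $t_\zeta$ and uses
$$r_\zeta(t)=\frac\gamma2\big(1-\zeta+\xi(t)\big)^+,\qquad 0\le t\le t_\zeta .$$
By the first identity in (11) and the definition of $\kappa$,
$$\int_0^{t_\zeta}r_\zeta\,dt=R,\qquad \frac12-e^{-2r_\zeta(t)}=\kappa\big(\zeta-\xi(t)\big). \tag{13}$$

The constraints (4) depend on $p$ on both sides. The next lemma extracts from them a constraint with a fixed right-hand side.

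**Lemma 2.** Every $p\in\mathcal F(R)$ satisfies $S_p(T)\le H_R(T)$ for $t_0\le T\le1$.

**Proof:** Let $Y=\xi(T)$. For $0\le\zeta\le Y$, use $r_\zeta$ in (3). Since $\kappa(\zeta-\xi(t))=0$ for $t>t_\zeta$, (4) and (13) give
$$\int_0^Tp(t)\,\kappa\big(\zeta-\xi(t)\big)\,dt\le\Delta. \tag{14}$$
Now take $\zeta=Y-a$, with $a$ drawn from $dW/W(Y)$ on $[0,Y]$. For each $t\le T$, the second identity in (11), applied at $Y-\xi(t)$, gives
$$\mathbb E\,\kappa\big(\zeta-\xi(t)\big)=\frac{\gamma}{\rho W(Y)}.$$
This does not depend on $t$. Averaging (14) gives $S_p(T)\le\rho\Delta W(Y)/\gamma=H_R(T)$. ∎

In the other direction, the transmitter can spend at the harvest rate and level off at any time.

**Lemma 3.** Let $\Delta>0$. If $p=\min\{h_R,\nu\}$ has total energy $P$ for some $\nu>0$, then $p\in\mathcal F(R)$.

**Proof:** Fix $\tau$, and apply (8) with $\theta=p(\tau)/\rho$. Since $g(\rho)=\rho/2$, the integrand vanishes wherever $p(t)=p(\tau)$.

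If $p(\tau)\le h_R(0)$, then $p$ is constant on $[0,\tau]$. The right side of (8) equals $2Rp(\tau)/\rho\le\Delta$.

Otherwise $p(\tau)=h_R(0)\rho^\zeta$ for some $\zeta>0$ with $t_\zeta\le\tau$. Then $p=h_R$ on $[0,t_\zeta]$ and $p=p(\tau)$ on $[t_\zeta,\tau]$. On the first interval, $\frac12\log^+(p/\theta)=r_\zeta$, so that
$$\theta g(p/\theta)=pe^{-2r_\zeta}+2\theta r_\zeta .$$
By (13) and (11), the right side of (8) equals
$$\int_0^{t_\zeta}h_R(t)\,\kappa\big(\zeta-\xi(t)\big)\,dt=h_R(0)\,t_0\,\frac\gamma\rho=\Delta .$$
Thus (4) holds in both cases. ∎

### B. The Noiseless Capacity

**Theorem 2.** For $\sigma=0$, the capacity is
$$C_0=\begin{cases}0,&P\le2N,\\[2pt] \dfrac{\gamma}{2U(Y)},&2N<P<\rho N,\\[6pt] \frac12\log(P/N),&P\ge\rho N,\end{cases}$$
where $Y>0$ is the unique solution of
$$W(Y)=\frac{1-2/\rho}{1-2N/P}. \tag{15}$$
In the middle range, the profile $h_{C_0}$ is optimal.

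**Proof:** If $P\le2N$, Lemma 2 gives the contradiction $P\le H_R(1)\le0$. Hence $\mathcal F(R)$ is empty for all $R\le\gamma/2$, and therefore for all $R>0$.

Let $2N<P<\rho N$. By Lemmas 2 and 3, for $R\le\gamma/2$ the set $\mathcal F(R)$ is nonempty if and only if $H_R(1)\ge P$. By (12),
$$H_R(1)=\frac{\rho\Delta}{\gamma}\,W\Big(U^{-1}\Big(\frac{\gamma}{2R}\Big)\Big).$$
As $R$ increases to $\gamma/2$, this decreases continuously from infinity to $\rho\Delta/\gamma$, which is less than $P$. It equals $P$ exactly when $R=\gamma/(2U(Y))$, with $Y$ as in (15).

Let $P\ge\rho N$. Taking $r\equiv R$ gives $J_p(1,R)\le Pe^{-2R}$, so no $R>\frac12\log(P/N)$ is feasible. For $R=\frac12\log(P/N)$ and $p\equiv P$, apply (8) with $\theta=N$. The integrand is a nonnegative constant because $P/N\ge\rho$. The right side is therefore largest at $\tau=1$, where it equals $\Delta$. Hence $p\in\mathcal F(R)$. ∎

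For $Y\le1$ we have $U(Y)=e^Y$, and (15) can be solved directly:
$$C_0=\frac\gamma2\Big(\frac{P/N-2}{\rho-2}\Big)^{2/\rho},\qquad 2+\frac{\rho-2}{e\rho}\le\frac PN\le\rho. \tag{16}$$
The left endpoint is $2.2305\ldots$. In this range, the optimal power is constant until $t_0$ and then grows in proportion to $t^{\gamma}$.

## IV. Maximizing the Rate in a Noisy Channel

We now let $\sigma>0$. The transmitter faces two opposing demands. The first attack forces it to delay its spending, while the second favors constant power. This is the tension faced by an energy harvesting transmitter.

### A. Directional Water-Filling

Let $2N<P<\rho N$ and $0<R\le C_0$, so that $H_R(1)\ge P$. Let energy arrive at rate $h_R$ until $P$ units have arrived, and let it flow only to the right, as in [10]. Since $h_R$ is nondecreasing, the earliest arrivals stay where they are, and the later ones spread out to a common level $\nu$. The result is
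$$p_R(t)=\min\{h_R(t),\nu\},\qquad \int_0^1p_R\,dt=P, \tag{17}$$
where we take $\nu\le h_R(1)$. Let $T_c$ be the first time at which $h_R\ge\nu$.

By Lemma 3, $p_R\in\mathcal F(R)$. The profile does not depend on $\sigma$.

**Lemma 4.** $I(p)\le I(p_R)$ for every $p\in\mathcal F(R)$.

**Proof:** Let $\lambda\ge0$ be a Lagrange multiplier for the convex problem (5) at $p$. It exists because $N>0$. Put
$$\psi(q)=\inf_{\alpha,\ w\ge0}\big\{i(q;\alpha,w)+\lambda(\alpha^2q+w)\big\}.$$
This is an infimum of concave functions of $q$, so it is concave. Strong duality at $p$ and weak duality at $p_R$ give
$$I(p)=\int_0^1\psi(p)\,dt-\lambda N,\qquad I(p_R)\ge\int_0^1\psi(p_R)\,dt-\lambda N .$$

Let $\mu(t)$ be the right derivative of $\psi$ at $p_R(t)$. It is bounded and nonincreasing. By concavity and integration by parts,
$$\int_0^1\big(\psi(p)-\psi(p_R)\big)dt\le\int_0^1\mu\,(p-p_R)\,dt=\int_0^1(S_p-S_{p_R})\,(-d\mu).$$
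The boundary terms vanish because both profiles have total energy $P$.

If $T_c=0$, then $\mu$ is constant. Otherwise, the water level changes only on $[t_0,T_c]$, so the nonnegative measure $-d\mu$ is supported there. On that interval the causality constraint is tight, and $S_{p_R}=H_R\ge S_p$ by Lemma 2. In both cases the last integral is at most zero. ∎

**Theorem 3.** Let $\sigma>0$. If $P\le2N$, then $C=0$. If $P\ge\rho N$, then $C=f(P,N)$. If $2N<P<\rho N$, then
$$C=\sup\{R\in(0,C_0]:\ I(p_R)\ge R\}, \tag{18}$$
and $I(p_R)$ is nonincreasing in $R$. In this last range, $C=f(P,N)$ whenever $f(P,N)\le\frac\rho4(1-2N/P)$.

**Proof:** The first case follows from the proof of Theorem 2. In the second, that proof and (9) show that the constant profile lies in $\mathcal F(f(P,N))$. It attains the upper bound in (9).

In the third case, $\mathcal F(R)$ is empty for $R>C_0$. For $R\le C_0$, Lemma 4 shows that $I(p_R)$ is the maximum of $I$ over $\mathcal F(R)$. This gives (18), and also the monotonicity, since $\mathcal F(R)$ shrinks.

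Finally, take $R=f(P,N)$, which is less than $\gamma/2$. The stated condition is $h_R(0)\ge P$. It implies $p_R\equiv P$, and so $I(p_R)=R$. ∎

### B. Capacity Near the Threshold

The growth of the harvest curve has a large effect when $P$ barely exceeds $2N$.

**Theorem 4.** Fix $P$ and $\sigma\ge0$. As $N\uparrow P/2$,
$$C=\frac{\gamma^2/4+o(1)}{\log(P/\Delta)}. \tag{19}$$
In contrast, if $2N<P<\rho N$ and $p\in\mathcal F(R)$ is constant on each of $K$ intervals partitioning $[0,1]$, then
$$R\le\frac{\rho/4}{\big(1+P/(2\Delta)\big)^{1/K}-1}. \tag{20}$$

**Proof:** By (10) and (15), $\gamma Y=\log(P/\Delta)+O(1)$. Since $U(Y)=2Y+O(1)$, (19) holds for $C_0$.

Let $\sigma>0$. We know that $C\le C_0$. Fix $\delta\in(0,1)$ and take $R=(1-\delta)C_0$. By (12), $H_R(1-\delta)=P$. Hence the final flat part of $p_R$ has length $L\ge\delta$, and $\nu\le P/\delta$. By (10) and (12), the energy spent before this part is at most $2t_0\nu$, which tends to zero. Thus $\nu L\to P$.

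The jammer can spend at most $N$ on the flat part. By convexity, and the bounds $\alpha^2\nu\le N/L$ and $w\le N/L$ in (2),
$$I(p_R)\ge L\,f(\nu,N/L)\ge\frac\delta2\log\Big(1+\frac{(\sqrt{\nu L}-\sqrt N)^2}{N+\sigma^2}\Big).$$
This stays bounded away from zero while $R\to0$. So $C\ge(1-\delta)C_0$ eventually, which proves (19).

For (20), note that $R\le C_0<\gamma/2$. Consider a piece of length $L$ and power $q$, preceded by total energy $S$. Let the jammer use $r=0$ before the piece, use $r=\gamma/2$ on its first $\min\{L,t_0\}$ units of time, and stop there. Then (4) gives
$$\frac\gamma\rho\,q\min\{L,t_0\}\le\Delta+\frac S2 .$$
Since $\min\{L,t_0\}\ge Lt_0$, we get $qL\le\frac{\rho}{2R}(\Delta+S/2)$. Each piece therefore multiplies $\Delta+S/2$ by at most $1+\rho/(4R)$. After $K$ pieces, $1+P/(2\Delta)\le(1+\rho/(4R))^K$. ∎

Thus, for every fixed $K$, the fraction of capacity attained with $K$ pieces tends to zero at the threshold.

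## V. Jamming and Coding Policies

In this section, we prove Theorem 1. We divide the block into $K$ chunks of length $m=n/K$. A subscript $j$ on a vector now denotes its $j$th chunk. Subscripts $\le k$ and $>k$ restrict a norm to the corresponding chunks. We write $v=x+s$.

### A. Converse

Consider any sequence of codes of rate $R>C^*$. Choose $R>R_1>R_2>C^*$, and choose $K$ with $(\log2)/(2K)\le R_1-R_2$.

The random vector $(\|x_j\|^2/m)_{j\le K}$ lies in a compact set. Pass to a subsequence along which its law converges, and take a point in the support of the limit. Increase its coordinates, if necessary, to obtain a step profile $p=(p_1,\dots,p_K)$ with average $P$. For every $\delta>0$, with $\tilde p=p+\delta$, the event
$$E=\{\|x_j\|^2<m\tilde p_j\text{ for all }j\}$$
has probability bounded away from zero. We work conditionally on $E$. The conditional entropy of $M$ is at least $nR-O(1)$.

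Babbling with $r=\frac12\log2$ has the same cost as pushing. Extending the babble stage in this way to the end of its chunk gives
$$J_p\big(\lceil K\tau\rceil/K,\,R_1\big)\le J_p(\tau,R_2).$$
Since $R_2>C^*$, one of the following holds:

1. $\sigma>0$ and $I(p)<R_2$.
2. $J_p(k/K,R_1)<N$ for some $k\in\{0,\dots,K\}$.

In both attacks below, the jammer falls silent if its next symbol would exceed its budget.

*Case 1.* The value of (5) is continuous in $N$. Hence, for small $\delta$, there are step functions $\alpha,w$ whose cost against $\tilde p$ is below $N$ and whose information is below $R_2$. The jammer babbles with them. By the law of large numbers, it stays within budget with conditional probability tending to one.

For the untruncated attack, the Gaussian channel bound shows that the mutual information between $M$ and $y$ is at most $nR_2$. By Fano's inequality, the conditional error probability is at least $1-R_2/R-o(1)$.

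*Case 2.* For small $\delta$, there are $r_1,\dots,r_k\ge0$ with $\frac1K\sum_j r_j\le R_1$ such that $d+Q/2<N$, where
$$d=\frac1K\sum_{j\le k}\tilde p_je^{-2r_j},\qquad Q=\frac1K\sum_{j>k}\tilde p_j .$$
Choose $\eta>0$ and an integer $\ell\ge2$ with
$$d+\eta+\frac{Q\ell}{2(\ell-1)}<N.$$

In chunk $j\le k$, the jammer babbles with $\alpha_j=e^{-2r_j}$ and $w_j=\tilde p_j\alpha_j(1-\alpha_j)$. Let $V$ be the resulting prefix of $v$ in the untruncated attack. The mutual information between $M$ and $V$ is at most $nR_1$, and $\|V-x\|^2_{\le k}\le n(d+\eta)$ with probability tending to one.

The jammer then draws $(M',x')$ from the law of $(M,x)$ given $V$ and $E$. It sends $s_t=(x'_t-x_t)/2$ for the rest of the block. This attack is causal.

Let $a(V)$ be the posterior mass outside the $\ell$ most likely messages. The conditional entropy of $M$ given $V$ is at most $\log(2\ell)+nR\,\mathbb E\,a(V)$. Hence
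$$\mathbb E\,a(V)\ge1-R_1/R-o(1).$$
By Jensen's inequality, $\ell$ conditionally independent posterior draws have distinct messages with probability at least $(\mathbb E\,a(V))^{\ell-1}$.

Any $\ell$ suffixes of squared norm at most $nQ$ have pairwise squared distances summing to at most $\ell^2nQ$. So some pair is within squared distance $2nQ\ell/(\ell-1)$. By exchangeability, the event $G$ on which
$$M\ne M',\qquad \|x-x'\|_{>k}^2\le\frac{2nQ\ell}{\ell-1},\qquad \max\big\{\|V-x\|_{\le k}^2,\ \|V-x'\|_{\le k}^2\big\}\le n(d+\eta)$$
has probability bounded away from zero.

On $G$, the jammer stays within budget. Exchanging $(M,x)$ and $(M',x')$ preserves the joint law, the event $G$, and the output $y$ of the untruncated attack. The decoder cannot output both messages, so its conditional error probability is at least $\Pr(G\mid E)/2$.

In both cases the error probability does not tend to zero. Hence $C\le C^*$.

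### B. Achievability

Let $R<C^*$. The evaluation of $C^*$ in Sections III and IV provides $R<R'<R_1$ and a profile $p\in\mathcal F(R_1)$ that is bounded below by a positive constant, with $I(p)\ge R_1$ if $\sigma>0$.

For $\tau>0$, spreading the extra rate uniformly gives
$$0<d_p(\tau,R_1)\le e^{-2(R_1-R')/\tau}\,d_p(\tau,R').$$
Also $J_p(0,R')=P/2>N$. By (7), $J_p$ is continuous in $\tau$. Hence there is $\varepsilon>0$ such that $J_p(\tau,R')\ge N+7\varepsilon$ for all $\tau$.

Choose $K$ so that $p$ has integral at most $\varepsilon$ on each chunk, and let $p_j$ be its average on chunk $j$. Put $d_k=d_p(k/K,R')$ and $Q_k=\frac1K\sum_{j>k}p_j$. Then
$$d_k+Q_k/2\ge N+7\varepsilon,\qquad d_k-d_{k-1}\le\varepsilon. \tag{21}$$

*1) The code.* For each message, each chunk $j$, and each of $n^3$ keys, draw an independent uniform point on the sphere of radius $\sqrt{mp_j}$ in $\mathbb R^m$. The encoder chooses a fresh uniform key for each chunk. A *candidate* is any concatenation of $K$ chunks belonging to one message. Each message has $n^{3K}$ candidates.

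For a candidate $c$ and a vector $b$, let $\phi_j$ be the angle between $c_j$ and $b_j$, using a fixed direction if $b_j=0$. Define
$$\hat r_j=-\tfrac12\log\sin^2\phi_j,\qquad \hat I_k(c,b)=\frac1K\sum_{j\le k}\hat r_j .$$
For fixed $b$ and random $c$, the variables $\sin^2\phi_j$ are independent with law $\mathrm{Beta}(\frac{m-1}2,\frac12)$. Thus $\mathbb E\,e^{(m-2)\hat r_j}=O(\sqrt m)$, and for large $n$,
$$\Pr\{\hat I_k(c,b)\ge R'\}\le n^Ke^{-(n-2K)R'}. \tag{22}$$

The vector $v$ always lies in the ball $\mathcal B$ of radius $\sqrt n(\sqrt P+\sqrt N)$.

**Lemma 5.** For large $n$, there is a codebook with the following properties.

(a) For all $v\in\mathcal B$ and all $k$, the set $A_k(v)$ of messages having a candidate with $\|c-v\|^2_{\le k}\le n(d_k-\varepsilon)$ has at most $n$ elements.

(b) For every ordered pair of distinct messages and every chunk, at most $n$ keys of the first message are *bad*. A key is bad if its vector has inner product exceeding $\varepsilon m$ with some vector of the second message in that chunk.

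(c) If $\sigma>0$, the following holds with probability $1-o(1)$ over $z$, uniformly in $v\in\mathcal B$. Every candidate with $\hat I_K(c,v+z)\ge R'$ satisfies $|\langle c_j,z_j\rangle|\le\varepsilon m/4$ for all $j$.

**Proof:** Fix a $1/n$-net of $\mathcal B$ with $e^{O(n\log n)}$ points.

For (a), let $v'$ be the net point nearest to $v$. A candidate counted in $A_k(v)$ satisfies
$$\frac1K\sum_{j\le k}p_je^{-2\hat r_j}\le\frac1n\|c-v'\|_{\le k}^2<d_k,$$
where the angles are taken with $v'$. By (3), this forces $\hat I_k(c,v')>R'$. By (22), the expected number of messages with such a candidate is $e^{-\Omega(n)}$. Messages are independent, so there are $n$ or more of them with probability $e^{-\Omega(n^2)}$. A union bound over the net and over $k$ applies.

For (b), condition on the vectors of the second message. By concentration on the sphere, the keys of the first are independently bad with probability $e^{-\Omega(n)}$. There are $n$ or more bad keys with probability $e^{-\Omega(n^2)}$. A union bound over pairs and chunks applies.

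For (c), fix a net point $v'$. Let $\pi_a$ be the probability over $z$ that message $a$ has a candidate with both
$$\hat I_K(c,v'+z)\ge R'\qquad\text{and}\qquad \max_j|\langle c_j,z_j\rangle|>\varepsilon m/8 .$$
As functions of the codebook, the $\pi_a$ are independent. For some $\eta>0$, the Gaussian tail bound gives $\pi_a\le e^{-\eta n}$ for every codebook, and (22) gives $\sum_a\mathbb E\pi_a\le e^{-\eta n}$. Using $e^u\le1+2u$ on $[0,1]$,
$$\mathbb E\exp\Big(e^{\eta n}\sum_a\pi_a\Big)\le e^2 .$$
Hence $\sum_a\pi_a>1/n$ has probability at most $\exp(2-e^{\eta n}/n)$, and a union bound over the net applies.

For general $v$, write $v+z=v'+z'$ with $v'$ the nearest net point. The laws of $z$ and $z'$ differ by at most $1/(n\sigma)$ in total variation. The inner products with $c_j$ differ by $o(1)$. This proves (c). ∎

*2) The decoder.* If $\sigma>0$, the decoder shortlists the candidates with $\hat I_K(c,y)\ge R'$. If $\sigma=0$, it shortlists all candidates. It computes
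$$\hat D_k(c)=\frac1n\|c-y\|^2_{\le k}-\frac{k\sigma^2}{K},$$
which estimates $D_k(c)=\frac1n\|c-v\|^2_{\le k}$.

It keeps the shortlisted candidates with $\hat D_K(c)\le N+\varepsilon$. The *index* of a kept candidate is the first $k\ge1$ with $\hat D_k(c)\le d_k-2\varepsilon$. It exists by (21) with $k=K$. The decoder outputs the message of a kept candidate with the smallest index.

*3) The error probability.* Fix the message and any jammer. Each of the following three events has probability $1-o(1)$, uniformly in both.

First, the transmitted codeword $x$ is shortlisted. For $\sigma>0$, write $s_j=-\alpha_jx_j+s_j^\perp$, with $s_j^\perp$ orthogonal to $x_j$ and $\|s_j^\perp\|^2=mw_j$. These step functions satisfy the constraint in (5). Since $z$ is independent of $(x,s)$, with probability $1-o(1)$,
$$\hat I_K(x,y)\ge\frac1K\sum_ji(p_j;\alpha_j,w_j)-o(1)\ge I(p)-o(1)>R'.$$
The second inequality uses the concavity of (2) in $q$.

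Second, $|\hat D_k(c)-D_k(c)|\le\varepsilon$ for every shortlisted $c$ and every $k$. The terms involving $\|z_j\|^2$ and $\langle v_j,z_j\rangle$ concentrate. By Lemma 5(c), the terms involving $\langle c_j,z_j\rangle$ contribute at most $\varepsilon/2$.

Third, for all $k<j$, the key used in chunk $j$ is not bad for any other message in $A_k(v)$. The set $A_k(v)$ depends only on the first $k$ chunks of $v$, so by causality it is independent of that key. By Lemma 5(a) and (b), the failure probability is at most $K^2n^2/n^3$.

Assume that all three events hold. Then $x$ is kept. Suppose that a kept candidate $c$ of another message has an index $k$ no larger than that of $x$. Then $D_k(c)\le d_k-\varepsilon$, so its message lies in $A_k(v)$. The third event gives
$$\|x-c\|^2_{>k}\ge n(2Q_k-2\varepsilon). \tag{23}$$

Neither $x$ nor $c$ has an index below $k$. Hence, for both of them,
$$D_{k-1}\ge d_{k-1}-3\varepsilon\ge d_k-4\varepsilon,\qquad D_K\le N+2\varepsilon .$$
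For $k=1$, the first bound holds because $D_0=d_0=0$. By (21), each of the two suffixes is within squared distance
$$n(N+6\varepsilon-d_k)\le n(Q_k/2-\varepsilon)$$
of the suffix of $v$. Therefore $\|x-c\|^2_{>k}\le n(2Q_k-4\varepsilon)$, which contradicts (23).

The decoder is thus correct on these events, and $C\ge C^*$. This completes the proof of Theorem 1. ∎

## VI. Numerical Results

We first compare the noiseless capacity with the best rate under constant power. By Lemma 3 and (20) with $K=1$, that rate is $\frac\rho4(1-2N/P)$ for $2N<P<\rho N$. We also list $\frac12\log(P/N)$, the bound from babbling alone. Rates are in nats per channel use.

| $P/N$ | Constant power | Capacity $C_0$ | Babbling bound |
|---|---|---|---|
| 2.1 | 0.064 | 0.234 | 0.371 |
| 2.25 | 0.149 | 0.318 | 0.405 |
| 2.5 | 0.268 | 0.412 | 0.458 |
| 3 | 0.446 | 0.534 | 0.549 |
| 4 | 0.670 | 0.692 | 0.693 |

We observe that the optimal policy recovers most of the loss caused by the push stage, except near the threshold. At $P/N=2.1$, it attains more than three times the rate of constant power.

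Next, we consider noise. At $P/N=3$, the last condition of Theorem 3 holds for $\sigma^2\ge0.229N$. In that range, constant power is optimal and the capacity is $f(P,N)$. For smaller noise variances, (18) can be evaluated by bisection on $R$, with one convex problem (5) at each step.

## VII. Conclusions

We determined the capacity of the Gaussian channel with a power-limited causal jammer. We reduced the babble-and-push constraints to an explicit harvest curve, and showed that directional water-filling under this curve is optimal. This gave a closed form without noise, a scalar search with noise, and a logarithmic law at the threshold $P=2N$. Our results assume that the encoder has private randomness and that the jammer does not observe the channel noise. The capacity without either assumption is not determined here.
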